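\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{que}{Question}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\DD{{\mathcal D}}
\def\J{{\mathcal J}}
\def\e{\varepsilon}
\def\ud{\underline d}
\def\od{\overline d}
\def\us{\underline\delta}
\def\os{\overline\delta}
\DeclareMathOperator{\diam}{diam}

\title[Ergodic measures with infinite Lyapunov exponent]{Dimension of ergodic measures with infinite Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary ergodic measures with infinite Lyapunov exponent for conformal systems with countably many branches. We show that any values of the local and symbolic dimensions achieved by a non-invariant measure on the set of points of infinite exponent are also achieved by an invariant one, which can be taken isomorphic to any given aperiodic ergodic automorphism. For Gauss-like maps we compute the set of all possible values, answering three questions of P\'erez. We deduce that every conformal iterated function system with the open set condition has an ergodic measure of full Hausdorff dimension and one of full packing dimension, and we determine when they are unique. We also prove that every hyperbolic transcendental entire function has an ergodic measure whose dimension is its hyperbolic dimension.
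\end{abstract}

\maketitle

\section{Introduction}

This paper concerns invariant measures for expanding maps with countably many branches, such as the Gauss map, and more generally for infinite conformal iterated function systems. The Hausdorff and packing dimensions of an ergodic probability measure $\mu$ are the almost sure values of
\begin{align*}
\ud(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\qquad\text{and}\qquad \od(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\end{align*}
If the Lyapunov exponent $\lambda_\mu$ is finite, then both equal $h_\mu/\lambda_\mu$, where $h_\mu$ is the entropy. Versions of this formula are due to Kinney and Pitcher \cite{KP}, Ledrappier and Misiurewicz \cite{LM}, and Hofbauer and Raith \cite{HR}. In our setting it is the Volume Lemma of Mauldin and Urba\'nski \cite{MU03}. Our aim is to settle the case $\lambda_\mu=\infty$, which includes every measure of infinite entropy.

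For the Gauss map, the points of infinite exponent form a set of Hausdorff dimension $1/2$; see \cite{KPW,FLWW}, and \cite{FJLR} for related results on other maps. So $\dim_H\mu\le1/2$ when $\lambda_\mu=\infty$, but the measures studied so far are at the opposite extreme. Fishman, Simmons and Urba\'nski \cite{FSU} constructed one that is carried by the Liouville numbers. P\'erez \cite{Pe} proved that a large class of Gibbs measures with infinite entropy have Hausdorff dimension $0$, and packing and symbolic dimension $1/2$. He asked whether an ergodic measure with $h_\mu=\lambda_\mu=\infty$ can have positive Hausdorff dimension, and what can be said about the symbolic dimension and about the Hausdorff dimension of a general ergodic measure \cite[Questions 1--3]{Pe}.

Our main result is that, at infinite exponent, invariance puts no restriction on dimensions. Precise statements are in the next section.

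\begin{teo*}
Let $\nu$ be any Borel probability measure on the set of points with infinite Lyapunov exponent whose lower and upper local and symbolic dimensions are almost surely constant. Then every aperiodic ergodic automorphism is isomorphic to an invariant measure with infinite Lyapunov exponent and the same four dimensions. The set of values obtained in this way is compact.
\end{teo*}

For Gauss-like maps we describe this set by explicit inequalities, which answers the three questions. For the Gauss map, the pairs $(\dim_H\mu,\dim_P\mu)$ fill the triangle $0\le u\le v\le1/2$. This remains so if $\mu$ is required to be isomorphic to a Bernoulli shift of infinite entropy, or to an irrational rotation. Hence no isomorphism invariant can replace $h_\mu$ in the Volume Lemma.

The second application is to measures of maximal dimension. They exist for finite conformal systems, even with overlaps \cite{FH}, and may fail to exist for non-conformal ones \cite{DS}. For infinite conformal systems, thermodynamic formalism provides one when the pressure has a zero and the corresponding Gibbs measure has finite exponent \cite{MU03}. Both conditions can fail. Moreover, the packing dimension of the limit set can exceed its Hausdorff dimension \cite{MU96,MU99}, and then no measure of finite exponent comes close to it. We prove that both dimensions are always attained by ergodic measures.

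Hyperbolic entire functions present the same difficulty. Their thermodynamic formalism has been developed under additional hypotheses \cite{MaU}, and the radial Julia set need not carry a conformal measure \cite{MZ}. We prove that a measure of maximal dimension nevertheless always exists.

The proofs rest on one observation. When $\lambda_\mu=\infty$, an error of order $n$ in the logarithm of the size or mass of a cylinder of level $n$ is negligible. This lets us replace the geometry by a prefix code. It also lets us cut long blocks out of a non-invariant measure and write them sparsely along Rokhlin towers. The encoding of the abstract system follows the idea of Rokhlin's countable generator theorem \cite{Ro}. The fact that a stationary sequence with infinite mean need not have dominating terms goes back to Tanny \cite{Ta}. Our non-invariant measures are variants of the Cantor constructions in \cite{FLWW}.

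Section \ref{sec:not} contains the definitions and statements. In Section \ref{sec:code} we introduce the prefix code, and in Section \ref{sec:transfer} we prove the main theorem. The possible dimensions are computed in Section \ref{sec:comp}. Section \ref{sec:max} deals with measures of maximal dimension. We end with some open questions.

\section{Notation and statement of main results}\label{sec:not}

Logarithms are in base $2$, and $c,C$ denote positive constants that may change from line to line. Measures are Borel probability measures.

\subsection{The class of maps}
Let $X\subset\R^D$ be a compact set of diameter $1$, and let $\phi_a\colon X\to X$, $a\in\N$, be injective maps. For a word $w=w_1\cdots w_n$ of \emph{digits} $w_i\in\N$, put $|w|=n$, $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$, $I(w)=\phi_w(X)$ and $r_w=\diam I(w)$.

\begin{defi}
The family $\{\phi_a\}$ is a \emph{conformal system} if
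\begin{enumerate}
\item there is $K$ with $K^{-1}r_w|x-y|\le|\phi_w(x)-\phi_w(y)|\le Kr_w|x-y|$ for all words $w$ and all $x,y\in X$;
\item $\sup_{|w|=n}r_w\to0$ as $n\to\infty$;
\item $X$ contains a non-empty open set $U$ such that the sets $\phi_a(U)$ are pairwise disjoint subsets of $U$.
\end{enumerate}
\end{defi}

This covers the infinite conformal iterated function systems of \cite{MU96} and the inverse branches of the expanding Markov R\'enyi (EMR) maps considered in \cite{Pe}. Fix $z\in U$ and put $z_a=\phi_a(z)$. The definition gives
\begin{equation}\label{basic}
K^{-1}r_vr_w\le r_{vw}\le Kr_vr_w,\qquad r_w\le C2^{-c|w|},\qquad B(\phi_w(z),cr_w)\subset\phi_w(U),
\end{equation}
the last by invariance of domain. In particular $\sum_a r_a^D<\infty$. We need three exponents:
\begin{gather*}
s_\infty=\inf\Big\{s:\sum_{a}r_a^s<\infty\Big\},\qquad s_*=\inf\Big\{s:\sum_{w}r_w^s<\infty\Big\},\\
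b_\infty=\overline{\dim}_B\{z_a:a\in\N\}.
\end{gather*}
The second sum runs over all finite words, so $s_\infty\le s_*$.

\begin{defi}
A conformal system on $[0,1]$ is \emph{Gauss-like with exponent} $s\in(0,1)$ if $I(1),I(2),\dots$ are adjacent intervals filling $(0,1]$ from right to left, and $r_a=a^{-1/s+o(1)}$.
\end{defi}

In this case $s_\infty=s$. The Gauss map has $s=1/2$.

\subsection{Symbolic coding and Lyapunov exponent}
Let $\sigma$ be the shift on $\Sigma=\N^\N$. We write $\omega|n=\omega_1\cdots\omega_n$, and $[w]$ for the cylinder of a word $w$. The coding map $\pi$ sends $\omega$ to the point of $\bigcap_nI(\omega|n)$, and $\Lambda=\pi(\Sigma)$ is the \emph{limit set}. We work with measures on $\Sigma$, and their dimensions are those of their images under $\pi$. For interval maps $\pi$ is a conjugacy outside a countable set.

The \emph{Lyapunov exponent} of an invariant measure is $\lambda_\mu=\lim_n-\frac1n\int\log r_{\omega|n}\,d\mu$. For an EMR map $T$ it is the integral of $\log|T'|$. Put
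\begin{align*}
\Sigma_\infty=\big\{\omega:-\tfrac1n\log r_{\omega|n}\to\infty\big\}.
\end{align*}
For ergodic $\mu$, the conditions $\lambda_\mu=\infty$, $\int\log r_{\omega_1}\,d\mu=-\infty$ and $\mu(\Sigma_\infty)=1$ are equivalent, by \eqref{basic} and the ergodic theorem. If $\lambda_\mu<\infty$, then the partition by the first digit has finite entropy, because $\sum r_a^D<\infty$.

\subsection{Dimensions}
For any measure $\nu$ on $\Sigma$, let $\ud(\omega)$ and $\od(\omega)$ be the local dimensions of $\pi\nu$ at $\pi\omega$. Their essential suprema are $\dim_H\nu$ and $\dim_P\nu$, see \cite{Fa}. We call $\nu$ \emph{exact dimensional} if both functions equal the same constant almost everywhere. The \emph{symbolic dimensions} $\us(\omega)$ and $\os(\omega)$ are the lower and upper limits of $\log\nu[\omega|n]/\log r_{\omega|n}$. We also record how much of the contraction can come from a single digit:
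\begin{align*}
\rho(\omega)=\limsup_{n\to\infty}\frac{\log r_{\omega_n}}{\log r_{\omega|n}}\in[0,1].
\end{align*}

\begin{defi}
The \emph{dimension vector} of $\nu$ is the function $\Delta_\nu=(\ud,\us,\os,\od,\rho)$ on $\Sigma$. We denote by $\DD$ the set of $\Delta\in\R^5$ such that for every $\e>0$ some measure $\nu$, not necessarily invariant, satisfies $\nu(\Sigma_\infty)=1$ and $\nu\{|\Delta_\nu-\Delta|<\e\}>0$.
\end{defi}

The set $\DD$ is closed by definition, and it is bounded by Theorem \ref{thm:bounds} below.

\subsection{Main results}
An \emph{aperiodic ergodic automorphism} is an invertible ergodic measure preserving map of a non-atomic standard probability space.

\begin{teo}[Transfer theorem]\label{thm:transfer}
Consider a conformal system. If $\mu$ is ergodic and $\lambda_\mu=\infty$, then $\Delta_\mu$ is almost everywhere equal to a constant in $\DD$.

Conversely, let $\Delta\in\DD$, let $(Y,S,\PP)$ be an aperiodic ergodic automorphism, let $f_0\colon Y\to\N$ be measurable and let $\e_0>0$. There is $f\colon Y\to\N$ with $\PP(f\ne f_0)<\e_0$ such that $\Phi(y)=(f(S^jy))_{j\ge1}$ is an isomorphism onto $(\Sigma,\sigma,\mu)$, where $\mu=\Phi\PP$ satisfies $\lambda_\mu=\infty$ and $\Delta_\mu=\Delta$ almost everywhere.
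\end{teo}

Thus $\DD$ is exactly the set of dimension vectors of ergodic measures with $\lambda_\mu=\infty$, and also of those with $h_\mu=\lambda_\mu=\infty$.

\begin{teo}\label{thm:bounds}
For any conformal system, every vector in $\DD$ satisfies
\begin{align*}
0\le\ud\le\us\le\os\le\od\le b_\infty,\qquad \os\le s_\infty.
\end{align*}
The set $\DD$ contains $(u,u,v,v,0)$ for all $0\le u\le v\le s_\infty$, and it contains a vector with $\od=b_\infty$. For an EMR map with $\sum r_a=1$ we have $b_\infty=s_\infty$, so the pairs $(\dim_H\mu,\dim_P\mu)$ with $\mu$ ergodic and $\lambda_\mu=\infty$ are exactly the pairs $0\le u\le v\le s_\infty$.
\end{teo}

\begin{teo}\label{thm:gauss}
For a Gauss-like system with exponent $s$, the set $\DD$ consists exactly of the vectors with $0\le\rho\le1$, $0\le\us\le\os\le s$ and
\begin{equation}\label{region}
\frac{(1-\rho)\us}{1-\rho\us}\le\ud\le\min\Big\{\us,\frac{(1-\rho)\os}{1-\rho s}\Big\},\qquad
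\os\le\od\le\frac{\os}{1-\rho(s-\os)}.
\end{equation}
\end{teo}

The Gibbs measures of \cite{Pe} all lie at the single point $(0,s,s,s,1)$ of this five-dimensional region.

For the Gauss map, $r_{\omega|n}\asymp q_n^{-2}$, where $q_n$ is the denominator of the $n$-th convergent. So the irrationality exponent of $\pi\omega$ is $1+\limsup_n\log q_{n+1}/\log q_n=1+1/(1-\rho)$. It equals $2$ almost everywhere when $\lambda_\mu<\infty$, as shown in \cite{FSU}. Theorem \ref{thm:gauss} therefore gives the following, to be compared with the Jarn\'{\i}k--Besicovitch value $2/\beta$.

\begin{coro}
Let $2<\beta\le\infty$. The Hausdorff dimensions of the ergodic measures of the Gauss map whose typical points have irrationality exponent $\beta$ fill the interval $[0,1/\beta]$.
\end{coro}

In the next theorem, the formulae for the dimensions of $\Lambda$ are those of Mauldin and Urba\'nski \cite{MU96,MU99}, and for $s_*>s_\infty$ the measure in (1) is their Gibbs measure. The new assertion is that the dimensions are attained in all cases.

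\begin{teo}\label{thm:max}
Consider any conformal system.
\begin{enumerate}
\item There is an exact dimensional ergodic measure of dimension $\dim_H\Lambda=s_*$. If $s_*>s_\infty$, no other ergodic measure has this Hausdorff dimension. If $s_*=s_\infty$, every aperiodic ergodic automorphism is isomorphic to such a measure.
\item There is an ergodic measure of packing dimension $\dim_P\Lambda=\max\{s_*,b_\infty\}$. If $s_*>b_\infty$, it is unique. If $s_*\le b_\infty$, every aperiodic ergodic automorphism is isomorphic to such a measure.
\end{enumerate}
\end{teo}

A transcendental entire function is \emph{hyperbolic} if its postsingular set is a compact subset of the Fatou set. Its radial Julia set $\J_r$ then consists of the points of the Julia set $\J$ whose orbits do not tend to infinity. By recurrence, $\J_r$ carries every invariant probability measure on $\J$. By \cite{Re}, $\dim_H\J_r$ is the hyperbolic dimension of the function.

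\begin{teo}\label{thm:entire}
Every hyperbolic transcendental entire function has an ergodic invariant probability measure on $\J$ which is exact dimensional with dimension $\dim_H\J_r$.
\end{teo}

\section{Symbolic description of the local dimension}\label{sec:code}

\subsection{A prefix code}
Translate so that $X\subset[0,1]^D$, and let $\A=\{0,1\}^D$. We call the elements of $\A$ \emph{letters}, and finite sequences of letters \emph{strings}. Strings of length $j$ label the half-open dyadic cubes of side $2^{-j}$.

Put $\ell_a=\lceil-\log r_a\rceil+C_0$, and let $\kappa(a)$ be the label of the cube of side $2^{-\ell_a}$ containing $z_a$. By \eqref{basic} we can fix the integer $C_0\ge1$ so that $2^{-\ell_a}\le r_a/K$ and this cube contains no other $z_b$. Then no codeword $\kappa(a)$ is a prefix of another. Extend $\kappa$ to words and sequences by concatenation, and let $\ell_w$ be the length of $\kappa(w)$. By \eqref{basic},
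\begin{equation}\label{length}
2^{-\ell_w}\le r_w\le2^{-\ell_w+C|w|}.
\end{equation}

Write $L_n=\ell_{\omega|n}$, and let $\xi_t(\omega)$ be the first $t$ letters of $\kappa(\omega)$. For a string $\xi$ of length $t$ put $\langle\xi\rangle=\{\omega:\xi_t(\omega)=\xi\}$, so that $\langle\kappa(w)\rangle=[w]$. Given a measure $\nu$, define
\begin{align*}
H_t(\omega)=-\log\nu\langle\xi_t(\omega)\rangle .
\end{align*}
Our upper bounds for $H_t$ come from a standard lemma of information theory, usually attributed to Barron \cite{Ba}.

\begin{lema}\label{lem:barron}
Let $Q\ge0$ be a summable function on the set of all strings. For $\nu$-almost every $\omega$ we have $H_t(\omega)\le-\log Q(\xi_t(\omega))$ for all large $t$.
\end{lema}

\begin{proof}
The inequality fails at time $t$ with probability at most $\sum_{\xi\in\A^t}Q(\xi)$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Balls and strings}
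Part (2) below is the Volume Lemma. We include it because we assume no cone condition.

\begin{prop}\label{prop:code}
\begin{enumerate}
\item If $\nu(\Sigma_\infty)=1$, then almost everywhere $\ud$ and $\od$ are the lower and upper limits of $H_t/t$. Also $\us$ and $\os$ are the lower and upper limits of $H_{L_n}/L_n$, and $\rho=\limsup_n\ell_{\omega_n}/L_n$.
\item If $\mu$ is ergodic and $\lambda_\mu<\infty$, then $\ud=\od=h_\mu/\lambda_\mu$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\mathcal C_t$ are countable families of Borel subsets of $\Sigma$ such that each ball of radius $2^{-t}$ meets $\pi(E)$ for only $O(t^2)$ sets $E\in\mathcal C_t$. We claim that for any $\nu$, almost every $\omega$ and all large $t$,
\begin{equation}\label{balls}
\pi\nu(B(\pi\omega,2^{-t}))\le t^4\nu(E)\quad\text{whenever }\omega\in E\in\mathcal C_t.
\end{equation}
Indeed, in each $E$ where this fails choose a point $\omega_E$ at which it fails. The total measure of these sets is at most $t^{-4}\sum_E\pi\nu(B(\pi\omega_E,2^{-t}))=O(t^{-2})$, and Borel--Cantelli proves the claim.

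The family $\{[w]:r_w\ge2^{-t}\}$ has the required property. There are $O(t)$ possible values of $|w|$ and $O(t)$ possible values of $i=\lceil-\log r_w\rceil$. When both are fixed, the sets $I(w)$ contain disjoint balls of radius $c2^{-i}$, so only $O(1)$ of them meet a given ball of radius $2^{-t}\le2^{-i}$. Hence, eventually,
\begin{align*}
\lceil-\log r_{\omega|n}\rceil^{-4}\,\pi\nu(B(\pi\omega,r_{\omega|n}/2))\le\nu[\omega|n]\le\pi\nu(B(\pi\omega,2r_{\omega|n})).
\end{align*}
This gives (2), by the Shannon--McMillan--Breiman theorem and the subadditive ergodic theorem.

For (1), the statements about $\us,\os,\rho$ follow from \eqref{length}. Let $\xi\in\A^t$ with $\langle\xi\rangle\neq\emptyset$. Then $\xi=\kappa(w)\eta$ in a unique way, with $\eta$ a proper prefix of a codeword. If $\eta$ is a prefix of $\kappa(a)$, then $z_a$ lies in the cube $\eta$ and $r_a\le C2^{-|\eta|}$. So $\pi\langle\xi\rangle\subset\phi_w(X\cap\eta^*)$, where $\eta^*$ is the $C2^{-|\eta|}$-neighbourhood of that cube. In particular
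\begin{align*}
\diam\pi\langle\xi\rangle\le2^{-t+C(|w|+1)}.
\end{align*}
We also have $r_w\ge2^{-\ell_w}=2^{-t+|\eta|}$. A ball of radius $2^{-t}$ therefore meets $O(t^2)$ of the relevant sets $I(w)$. Its preimage under $\phi_w$ has diameter at most $2K2^{-|\eta|}$, so it meets $O(1)$ sets $\eta^*$. Thus \eqref{balls} applies to $\{\langle\xi\rangle:\xi\in\A^t\}$. On $\Sigma_\infty$ we have $|w|=o(t)$, so almost surely, for large $t$,
\begin{align*}
t^{-4}\pi\nu(B(\pi\omega,2^{-t}))\le2^{-H_t(\omega)}\le\pi\nu(B(\pi\omega,2^{-t+o(t)})).
\end{align*}
This proves (1).
\end{proof}

If $\mu$ is invariant, then $H_{t+\ell_{\omega_1}}(\omega)\ge H_t(\sigma\omega)$. So when $\mu(\Sigma_\infty)=1$, each coordinate of $\Delta_\mu$ is almost surely non-increasing along orbits. If $\mu$ is ergodic, it is therefore constant. This proves the first assertion of Theorem \ref{thm:transfer}.

\section{The transfer theorem}\label{sec:transfer}

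Fix $\Delta=(\Delta_1,\dots,\Delta_5)\in\DD$. For a measure $\nu$ and a sequence $\omega$, define the \emph{excesses}
\begin{gather*}
e^1_t=\Delta_1t-H_t,\qquad e^4_t=H_t-\Delta_4t\qquad\text{for all }t,\\
e^2_t=\Delta_2t-H_t,\qquad e^3_t=H_t-\Delta_3t,\qquad e^5_t=\ell_{\omega_n}-\Delta_5t\qquad\text{for }t=L_n.
\end{gather*}
Statements about $e^j_t$ refer only to times at which it is defined. If $\nu(\Sigma_\infty)=1$, then by Proposition \ref{prop:code} the $j$-th coordinate of $\Delta_\nu-\Delta$ is almost surely $\pm\limsup_te^j_t/t$. For $t\le\ell_w$ the excesses are constant on $[w]$, and we denote them by $e^j_t(w)$.

\subsection{Blocks and towers}

\begin{lema}\label{lem:blocks}
Let $\e>0$, $M\ge1$ and $i\in\{1,\dots,5\}$. There are a measure $\nu$, an integer $m\ge M$ and a finite set $W\subset\N^m$ with $\sum_{w\in W}\nu[w]\ge m^{-2}$, such that each $w\in W$ satisfies
\begin{enumerate}[(a)]
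\item $e^j_t(w)\le\e t+m$ for all $j$ and all $t\le\ell_w$;
\item $e^i_{t_w}(w)\ge-\e t_w$ for some $t_w\in[Mm,\ell_w]$.
\end{enumerate}
\end{lema}

\begin{proof}
Choose $\nu$ and $G\subset\Sigma_\infty$ of positive measure such that $|\limsup_te^j_t/t|<\e$ on $G$ for all $j$. After shrinking $G$, there is $C$ with $e^j_t\le\e t+C$ on $G$ for all $j$ and $t$. Let $G^{(m)}$ be the set of $\omega\in G$ such that $e^i_t\ge-\e t$ for some $t\ge Mm$ in $(L_{m-1},L_m]$. Since $L_{m-1}/m\to\infty$, each point of $G$ lies in infinitely many $G^{(m)}$. By Borel--Cantelli, $\nu(G^{(m)})>m^{-2}$ for some $m\ge\max\{M,C\}$. Let $W$ consist of sufficiently many of the words $\omega|m$ with $\omega\in G^{(m)}$.
\end{proof}

\begin{lema}\label{lem:paint}
Let $P$ be a probability vector on a finite set $W$, let $\zeta$ be a finite partition of $Y$, and let $N\ge1$ and $\e>0$. There are $g\colon Y\to W$ and $G\subset Y$ with $\PP(G)>1-\e$ such that, for all $Z\in\zeta$ and $w^1,\dots,w^N\in W$,
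\begin{align*}
\PP\{y\in G\cap Z: g(S^jy)=w^j\text{ for }1\le j\le N\}=\PP(G\cap Z)\prod_{j=1}^NP(w^j).
\end{align*}
\end{lema}

\begin{proof}
Take a Rokhlin tower of height $h>2N/\e$ and measure greater than $1-\e/2$. Partition its base according to the $\zeta$-names along the tower. Since $\PP$ is non-atomic, we can split each part into subsets indexed by $W^h$, in the proportions given by $P^{\otimes h}$. Over each subset let $g$ spell out its index, and define $g$ arbitrarily off the tower. Let $G$ be the tower without its top $N$ levels.
\end{proof}

\subsection{The construction}
Changing $f_0$ on a set of measure less than $\e_0/2$, we may assume that it is bounded. Fix an increasing sequence of finite partitions $\alpha_k$ that separates the points of $Y$. Fix integers $p_k\ge4$ with $\sum3/p_k<\e_0/2$.

We first choose parameters by induction, starting with $n_0=1$. Let the \emph{marker} $b_k$ be a digit larger than the values of $f_0$, larger than $A_j$ for $j<k$, and larger than all digits occurring in $W_j$ for $j<k$. Put
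\begin{align*}
A_k=b_k+(\#\alpha_k)^{2p_k},\qquad C_k=\max_{a\le A_k}\ell_a .
\end{align*}
Apply Lemma \ref{lem:blocks} with $\e=1/k$, $i\equiv k\pmod 5$ and $M=C_k(kp_k+10n_{k-1})$. This gives $\nu_k$, $m_k$ and $W_k$. Put $n_k=p_km_k$. Then
\begin{equation}\label{param}
m_k\ge10C_kn_{k-1},\qquad \ell_w\ge t_w\ge kC_kn_k\quad(w\in W_k).
\end{equation}
Choose $B_k\subset Y$ whose return times all lie in $[n_k,2n_k]$. Such a set is obtained by subdividing the columns over a set with return times at least $n_k$. Note that $\PP(B_k)\le1/n_k$.

Let $P_k(w)$ be proportional to $\nu_k[w]$ for $w\in W_k$. Apply Lemma \ref{lem:paint} successively to the vectors $P_k$, with $N=2n_{k+1}$ and $\e=2^{-k}$, to get $g_k$ and $G_k$. At step $k\geq2$ we take for $\zeta$ the partition generated by $G_{k-1}$ and the functions $g_{k-1}\circ S^j$, $1\le j\le2n_k$.

Now define $f_k$ by modifying $f_{k-1}$. For $y\in B_k$, the values of $f_k$ at $y,Sy,\dots,S^{2m_k}y$ are, in this order:
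\begin{itemize}
\item the marker $b_k$;
\item the $m_k$ digits of $g_k(y)$, which we call a \emph{$k$-block};
\item a \emph{label} of $m_k$ digits, each at most $A_k$, which encodes injectively the $\alpha_k$-name of $S^{-2n_k}y,\dots,S^{-1}y$.
\end{itemize}
Elsewhere $f_k=f_{k-1}$. Since $\PP(f_k\ne f_{k-1})\le3/p_k$, the limit $f=\lim f_k$ exists almost everywhere and $\PP(f\ne f_0)<\e_0/2$. Let $\Phi$ and $\mu$ be as in Theorem \ref{thm:transfer}, and write $\omega=\Phi(y)$.

Let $\tau_k$ be the least $j\ge1$ with $S^jy\in B_k$. The probability that $S^jy\in B_k$ for some $j\in(-2m_k,m_k]$ is at most $3/p_k$. So for almost every $y$ this happens for no $k\ge k_0(y)$. For these $k$, stage $k$ changes no digit before position $\tau_k$, and \eqref{param} gives
\begin{equation}\label{times}
\begin{gathered}
m_k<\tau_k\le2n_k,\qquad \tau_k+2m_k<\tau_{k+1},\\
\omega_j=f_k(S^jy)\quad\text{for }1\le j<\tau_{k+1}.
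\end{gathered}
\end{equation}
In particular, for large $k$ the first occurrence of $b_k$ in $\omega$ is at position $\tau_k$. The label after it is intact and determines the atom of $\alpha_k$ containing $y$. Hence $\Phi$ is injective on a set of full measure, and it is an isomorphism onto $(\Sigma,\sigma,\mu)$.

\subsection{The shape of a typical sequence}
Let $t$ be so large that $L_{\tau_k-1}<t\le L_{\tau_{k+1}-1}$ for some $k>k_0(y)+1$. The \emph{pieces} of $\xi_t(\omega)$ are the codes of the $(k-1)$-blocks that end before position $\tau_k$, and the codes of the $k$-blocks, the last of which may be cut off at $t$. The remaining letters of $\xi_t(\omega)$ are the \emph{filler}. A piece coming from a $j$-block has \emph{cost} $m_j$.

\begin{lema}\label{lem:filler}
Almost surely $\omega\in\Sigma_\infty$, and both the length of the filler and the total cost of the pieces are $o(t)$.
\end{lema}

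\begin{proof}
Let $N\ge1$ be the number of pieces coming from $(k-1)$-blocks. Then $\tau_k\le2(N+1)n_{k-1}+m_{k-1}\le5Nn_{k-1}$. By \eqref{param} we have $t\ge N(k-1)C_{k-1}n_{k-1}$, and hence
\begin{align*}
C_{k-1}\tau_k\le5t/(k-1).
\end{align*}
The filler digits up to position $\tau_k$ are at most $A_{k-1}$, except for the marker $b_k$ and at most $m_{k-1}$ digits of an interrupted $(k-1)$-block. So they contribute at most
\begin{align*}
C_{k-1}\tau_k+C_k(m_{k-1}+1)\le C_{k-1}\tau_k+m_k\le2C_{k-1}\tau_k
\end{align*}
letters.

Define $n$ by $L_{n-1}<t\le L_n$, and let $N'$ be the number of complete $k$-blocks in $\xi_t(\omega)$. If $N'=0$, there is no further filler, and $n\le\tau_k+m_k\le2\tau_k$. If $N'\ge1$, then $n-\tau_k\le3N'n_k$ and $t\ge N'kC_kn_k$. The further filler digits are at most $A_k$, so they contribute at most $C_k(n-\tau_k)\le3t/k$ letters. In both cases the filler and $n$ are $O(t/k)$. The total cost is at most $n+m_k\le2n$. Finally, $n=o(t)$ means that $\omega\in\Sigma_\infty$.
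\end{proof}

Thus $\lambda_\mu=\infty$. We next show that the pieces contribute independently to the mass of a string, even though $\mu$ may have zero entropy.

A \emph{pattern} $\Pi$ of length $t$ consists of an integer $2\le k\le t$ and a family of disjoint intervals $J\subset\{1,\dots,t\}$, each marked with $k(J)\in\{k-1,k\}$. For $\xi\in\A^t$ put
\begin{align*}
\widetilde H(\Pi,\xi)=-\sum_J\log\nu_{k(J)}\langle\xi|_J\rangle .
\end{align*}
The positions of the pieces define a pattern $\Pi_t(y)$.

\begin{lema}\label{lem:additive}
For the measure $\mu$, almost surely $H_t(\omega)=\widetilde H(\Pi_t(y),\xi_t(\omega))+o(t)$.
\end{lema}

\begin{proof}
Fix $\e>0$. Call a pattern \emph{good} if its intervals miss at most $\e t$ letters and $\sum_Jm_{k(J)}\le\e t$. By Lemma \ref{lem:filler}, $\Pi_t(y)$ is eventually good. A good pattern has at most $\e t$ intervals. So for large $t$ there are at most $2^{\gamma t}$ good patterns, where $\gamma=\gamma(\e)>0$ tends to $0$ with $\e$.

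For a good pattern, $\sum_{\xi\in\A^t}2^{-\widetilde H(\Pi,\xi)}\le2^{D\e t}$. Hence the function
\begin{align*}
Q(\xi)=2^{-(D\e+2\gamma)|\xi|}\sum_{\Pi\text{ good}}2^{-\widetilde H(\Pi,\xi)}
\end{align*}
is summable. By Lemma \ref{lem:barron}, eventually $H_t\le\widetilde H+(D\e+2\gamma)t$.

For the opposite inequality, let $\Pi$ be a good pattern with parameter $k$. Let $Y(\Pi,\xi)$ be the set of $y\in G_{k-1}\cap G_k$ such that $\Pi_t(y)$ is defined and equals $\Pi$, and $\xi_t(\omega)=\xi$. Parsing $\xi$ into codewords, we find for each interval $J$ a position $j\in[1,2n_{k(J)+1}]$, depending only on $(\Pi,\xi)$, such that $\kappa(g_{k(J)}(S^jy))$ begins with $\xi|_J$ for all $y\in Y(\Pi,\xi)$. Different intervals give different positions. Under $P_{k(J)}$, the code of a word begins with $\xi|_J$ with probability at most $m_{k(J)}^2\nu_{k(J)}\langle\xi|_J\rangle$. Apply Lemma \ref{lem:paint}, first to $g_k$ and then to $g_{k-1}$. Since $m^2\le4^m$, we get
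\begin{align*}
\PP(Y(\Pi,\xi))\le2^{-\widetilde H(\Pi,\xi)+2\e t}.
\end{align*}
On the other hand, the sets $Y(\Pi,\xi)$ with $\Pi$ good and $\PP(Y(\Pi,\xi))<2^{-2\gamma t}\mu\langle\xi\rangle$ have total measure at most $2^{-\gamma t}$. Almost every $y$ eventually avoids them, and it lies in $G_k$ for all large $k$. So eventually $H_t\ge\widetilde H-2(\e+\gamma)t$. Let $\e\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:transfer}]
We must show that the excesses of $\mu$ satisfy $\limsup_te^j_t/t=0$ almost surely for each $j$.

Let $j\le4$. By Lemmas \ref{lem:filler} and \ref{lem:additive}, $e^j_t$ equals, up to $o(t)$, the sum of the $j$-th excesses of the pieces, each taken with respect to its own measure $\nu_{k-1}$ or $\nu_k$. Here we use that if $t$ is the end of a codeword, then every piece ends at the end of a codeword. By Lemma \ref{lem:blocks}(a), this sum is at most $t/(k-1)$ plus the total cost, which is $o(t)$. For $j=5$, either the last digit is filler, or it belongs to the last piece and $e^5_t$ is at most the fifth excess of that piece. In all cases $\limsup_te^j_t/t\le0$.

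Now let $k\equiv j\pmod5$ be large. Let $w$ be the first $k$-block of $\omega$, and put $t=L_{\tau_k}+t_w$. By \eqref{param} and \eqref{times},
\begin{align*}
L_{\tau_k}\le C_k\tau_k\le2C_kn_k\le2t_w/k .
\end{align*}
So the pieces before $w$ have total length $o(t)$. By the bound on $e^4$ in Lemma \ref{lem:blocks}(a), they contribute $o(t)$ to $\widetilde H$. Hence $e^j_t=e^j_{t_w}(w)+o(t)\ge-o(t)$, by Lemma \ref{lem:blocks}(b).
\end{proof}

\section{Computing the dimensions}\label{sec:comp}

In this section $\nu$ is a measure on $\Sigma_\infty$, and no invariance is required. We use Proposition \ref{prop:code} throughout.

\subsection{General systems}
Note that $s_\infty=\limsup_j\frac1j\log\#\{a:\ell_a=j\}$. Repeating the terms of a sequence that realizes this upper limit, we obtain integers $j_n$ and non-empty sets $E_n$ with
\begin{equation}\label{levels}
E_n=\{a:\ell_a=j_n\},\qquad j_n\to\infty,\qquad j_n\le n+C,\qquad \frac{\log\#E_n}{j_n}\to s_\infty .
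\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Proposition \ref{prop:code} gives $\ud\le\us\le\os\le\od$. Let $s>s_\infty$ and $Z=\sum_a2^{-s\ell_a}<\infty$. Lemma \ref{lem:barron}, with $Q(\kappa(w))=(2Z)^{-|w|}2^{-s\ell_w}$ and $Q=0$ on other strings, gives $H_{L_n}\le sL_n+O(n)$. Thus $\os\le s_\infty$.

Let $N_j$ be the number of strings of length $j$ that are prefixes of codewords. The number of dyadic cubes of side $2^{-j}$ meeting $\{z_a\}$ lies between $N_j$ and $\sum_{i\le j}N_i$. So $b_\infty=\limsup_j\frac1j\log N_j\ge s_\infty$. For $s>b_\infty$, the function $Q(\kappa(w)\eta)=(2Z)^{-|w|}2^{-s(\ell_w+|\eta|)}$, where $\eta$ is a proper prefix of a codeword, is summable. Thus $\od\le b_\infty$.

Given $u\le v\le s_\infty$, let the digits be independent, with $\omega_n$ uniform on a subset of $E_n$ having $2^{(\theta_n+o(1))j_n}$ elements. Here $\theta_n$ is alternately $u$ and $v$ on very rapidly growing stretches, so that $\us=u$ and $\os=v$. By \eqref{levels}, $L_n/n\to\infty$ and $L_{n+1}/L_n\to1$. Since $H_t$ is monotone, $\Delta_\nu=(u,u,v,v,0)$.

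To attain $b_\infty$, define independent digits inductively. Choose $j$ with $\frac1j\log N_j>b_\infty-\frac1n$ and $j\ge n(1+\max L_{n-1})$. Let $\omega_n$ be uniform on $N_j$ digits whose codewords have distinct prefixes of length $j$. Then $H_{L_{n-1}+j}\ge\log N_j$, so $\od=b_\infty$ almost surely. Any point in the support of the distribution of $\Delta_\nu$ is the required vector.

Finally, suppose that $X=[0,1]$ and $\sum r_a=1$. If $s_\infty=1$, then $b_\infty=1$. Otherwise let $s_\infty<s<1$. There are $O(r^{-s})$ intervals $I(a)$ of length at least $r$. Their complement has $O(r^{-s})$ components and length $\sum_{r_a<r}r_a=O(r^{1-s})$. So $\{z_a\}$ is covered by $O(r^{-s})$ intervals of length $r$, and $b_\infty\le s_\infty$.
\end{proof}

\subsection{Gauss-like maps}
Here $\A=\{0,1\}$ and $z_a\le\sum_{b\ge a}r_b=2^{-(1-s+o(1))\ell_a}$. So we can fix integers $k_a=(1-s+o(1))\ell_a$ such that $\kappa(a)$ begins with $k_a$ zeros. As the proof will show, the remaining letters are essentially free.

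\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Write $(u,p,q,v)$ for $(\ud,\us,\os,\od)$.

\textbf{Necessity.} In view of Theorem \ref{thm:bounds}, only the three inequalities in \eqref{region} that involve $\rho$ need proof. Let
\begin{align*}
Q(\xi)=(|\xi|+1)^{-4}\sum\nu\langle\xi'\rangle2^{-|\eta|},
\end{align*}
where the sum is over all factorizations $\xi=\xi'0^j\eta$ with $j\geq 0$. This function is summable. By Lemma \ref{lem:barron}, almost surely
\begin{equation}\label{slope}
H_{t'}\le H_t+(t'-t-j)+O(\log t')
\end{equation}
whenever $t+j\le t'$ and the letters in positions $t+1,\dots,t+j$ are zeros.

For $L_n\le t\le L_{n+1}$ put
\begin{align*}
y=\ell_{\omega_{n+1}}/L_{n+1},\qquad x=t/L_{n+1}\in[1-y,1],\qquad h=H_t/L_{n+1}.
\end{align*}
Then $\limsup_ny=\rho$. The $k_{\omega_{n+1}}$ initial zeros end at $x=1-sy+o(1)$. At this time \eqref{slope} gives $u(1-sy)\le q(1-y)+o(1)$. Letting $y\to\rho$, we obtain the upper bound for $u$.

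The lower bound for $u$ is trivial if $\rho=1$. If $\rho<1$, then $x$ stays away from $0$. Monotonicity and \eqref{slope} with $t'=L_{n+1}$ give
\begin{align*}
h\ge\max\{p(1-\rho),\,p-1+x\}-o(1).
\end{align*}
The quotient of this maximum by $x$ is smallest at $x=1-p\rho$, where it equals $p(1-\rho)/(1-p\rho)$.

Finally, during the initial zeros \eqref{slope} gives $H_t\le qt+o(t)$. After them we have $x\ge1-s-o(1)$ and $h\le q(1-y)+x-(1-sy)+o(1)$. Together with monotonicity, this gives
\begin{align*}
h\le\min\{q,\,x-1+q+(s-q)\rho\}+o(1).
\end{align*}
The quotient of this minimum by $x$ is largest at $x=1-(s-q)\rho$. This proves the upper bound for $v$.

\textbf{Sufficiency.} Let $M$ be a large integer and $\ell=M/s$. A \emph{profile} is a non-decreasing $1$-Lipschitz function $F$ that vanishes on $[0,\ell-M]$ and is constant after $\ell$. Given a profile, choose $P\subset\{1,\dots,M\}$ with $\#(P\cap[1,i])=\lfloor F(\ell-M+i)\rfloor$ for all $i\le M$, and put
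\begin{align*}
E_F=\Big\{2^M+\sum_{i\in P}\epsilon_i2^{M-i}:\epsilon_i\in\{0,1\}\Big\}.
\end{align*}
Then $\log\#E_F=F(\ell)+O(1)$. For distinct $a,b\in[2^M,2^{M+1})$ we have $\ell_a=\ell+o(\ell)$ and $|z_a-z_b|=|a-b|2^{-\ell+o(\ell)}$. Therefore, uniformly in $j$ and $F$, the set $\{z_a:a\in E_F\}$ meets at most $2^{F(j)+o(\ell)}$ dyadic intervals of length $2^{-j}$, and each of these contains a proportion at most $2^{-F(j)+o(\ell)}$ of it.

Let the digits be independent, with $\omega_{n+1}$ uniform on such a set, where $F$ and $M$ depend on $n$ and $M\ge n$ for large $n$. The intervals containing a proportion less than $(n\ell)^{-2}$ times the average have total probability at most $(n\ell)^{-2}$. By Borel--Cantelli, almost surely
\begin{equation}\label{profile}
H_{L_n+j}=H_{L_n}+F(j)+o(\ell)\qquad(0\le j\le\ell_{\omega_{n+1}}).
\end{equation}
A digit with $M=n$ and $F(\ell)=\theta\ell$, where $0\le\theta\le s$, is called \emph{ordinary of ratio $\theta$}. Its length is $o(L_n)$, and a long run of such digits drives $H_{L_n}/L_n$ towards $\theta$.

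Now fix a vector in the region. The vectors with $\rho<1$ are dense in the region and $\DD$ is closed, so we may assume that $\rho<1$. We repeat the following cycle, with longer and longer runs. The two large digits are described by the graph of $h$ as a function of $x$, in the normalization used above, and are omitted if $y=0$.
\begin{enumerate}
\item A run of ordinary digits of ratio $p$.
\item One digit with $h=\max\{p(1-y),p-1+x\}$, where $y\in[0,\rho]$ satisfies $p(1-y)/(1-py)=u$. Such a $y$ exists by \eqref{region}.
\item A run of ordinary digits of ratio $q$.
\item One digit with $y=\rho$ and $h=\min\{q(1-\rho)+(x-1+s\rho)_+,\ vx,\ q\}$.
\end{enumerate}
Both graphs are flat on $[1-y,1-sy]$ and have slopes in $[0,1]$, so they come from profiles. In (2), the ratio $h/x$ starts and ends at $p$, and its range is $[u,p]$. In (4), it starts and ends at $q$. By \eqref{region} it stays in $[u,v]$, and if $v>0$ it equals $v$ at $x=q/v$. By \eqref{profile}, $\Delta_\nu=(u,p,q,v,\rho)$ almost surely.
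\end{proof}

\section{Measures of maximal dimension}\label{sec:max}

\subsection{Conformal systems}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Covering $\Lambda$ by the sets $I(w)$ with $|w|=n$ gives $\dim_H\Lambda\le s_*$. Let $s>\max\{s_*,b_\infty\}$ and $r<1$. Each point of $\Lambda$ is within $r$ of some $\phi_w(z_a)$ with $r_{wa}<r\le r_w$. For fixed $w$, these points are covered by $C(r_w/r)^s$ balls of radius $r$. Summing over $w$, we get $\dim_P\Lambda\le\overline{\dim}_B\Lambda\le\max\{s_*,b_\infty\}$.

If $s_*=s_\infty$, then (1) follows from Theorems \ref{thm:transfer} and \ref{thm:bounds} with $u=v=s_\infty$. If $s_*\le b_\infty$, then (2) follows from the same theorems.

Suppose that $s_*>s_\infty$. The pressure $P(s)=\lim_n\frac1n\log\sum_{|w|=n}r_w^s$ is finite and convex on $(s_\infty,\infty)$, so it is continuous there and $P(s_*)=0$. The potential $w\mapsto(Kr_w)^{s_*}$ is submultiplicative, and multiplicative up to a constant. Such a potential, when its pressure is finite, has an ergodic Gibbs measure \cite[Theorems 3.5 and 3.6]{KR}. So there is an ergodic $\mu_*$ with $\mu_*[w]\asymp r_w^{s_*}$. Since $s_*>s_\infty$, its exponent is finite, and $h_{\mu_*}=s_*\lambda_{\mu_*}$. By Proposition \ref{prop:code}(2), it is exact dimensional with dimension $s_*$.

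Let $\mu$ be ergodic, with either $\dim_H\mu=s_*>s_\infty$ or $\dim_P\mu=s_*>b_\infty$. By Theorem \ref{thm:bounds}, $\lambda_\mu<\infty$, and hence $h_\mu=s_*\lambda_\mu$. We finish with the usual argument. The relative entropies $R_n=\sum_{|w|=n}\mu[w]\log(\mu[w]/\mu_*[w])$ satisfy $R_n=o(n)$ and $R_{n+m}\ge R_n+R_m-C$. So $R_n\le C$ for all $n$. This implies $\mu\ll\mu_*$, and $\mu=\mu_*$ by ergodicity.
\end{proof}

For induced systems we also need an integrable return time.

\begin{prop}\label{prop:return}
Consider a conformal system and numbers $\tau_a\ge1$ with $\ell_a/\tau_a\to\infty$. There is an exact dimensional ergodic measure $\mu$ of dimension $s_\infty$ with $\int\tau_{\omega_1}\,d\mu<\infty$.
\end{prop}

\begin{proof}
With the notation of \eqref{levels}, put $U_N=\sum_{n\le N}j_n$ and $T_N=\sum_{n\le N}\max_{a\in E_n}\tau_a$. Then $T_N\ge N$ and $U_N/T_N\to\infty$. So there is a probability vector $(P_N)$ with $\sum P_NT_N<\infty$ and $\sum P_NU_N=\infty$. Let $(x_n)$ be the stationary Markov chain that counts $1,2,\dots,N$ and then starts again, with independent heights $N$ of law $(P_N)$. Given the chain, choose the digits $\omega_n$ independently and uniformly in $E_{x_n}$.

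The law $\mu$ of $\omega$ is ergodic, being a factor of an irreducible positive recurrent Markov chain. It satisfies $\int\tau_{\omega_1}d\mu<\infty$ and $\int\ell_{\omega_1}d\mu=\infty$. Since $\ell_{\omega_n}\le x_1+n+C=o(L_n)$, we have $\ud=\us$ and $\od=\os\le s_\infty$. Finally, for each $\e>0$ and almost every $\omega$,
\begin{align*}
\mu[\omega|n]\le\prod_{i\le n}\frac1{\#\{a:\ell_a=\ell_{\omega_i}\}}\le C_\e^n\,2^{-(s_\infty-\e)L_n}.
\end{align*}
Hence $\us\ge s_\infty$.
\end{proof}

\subsection{Hyperbolic entire functions}
Let $f$ be a hyperbolic transcendental entire function. Conjugating by a translation, we assume that $0$ is in the postsingular set. We use the following known facts.
\begin{enumerate}[(E1)]
\item There are a hyperbolic domain $W\supset\J$ and $\gamma>1$ such that the derivative of $f$ in the hyperbolic metric of $W$ is at least $\gamma$ whenever $z,f(z)\in W$ \cite[Theorem 1.3]{RS}.
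\item $|zf'(z)/f(z)|\to\infty$ as $f(z)\to\infty$ \cite[Lemma 1]{EL}.
\item If an open set $V$ meets $\J$ and $Q\subset\J$ is compact, then $f^N(V)\supset Q$ for all large $N$. This is the classical blowing-up property, since an exceptional value would be a singular value and so is not in $\J$.
\item Each point of $\J$ has arbitrarily small connected open neighbourhoods $U$ with $f^n(\partial U)\cap U=\emptyset$ for all $n\ge1$. These are the nice sets of Rivera-Letelier, constructed for transcendental maps by Dobbs \cite[Proposition 3]{Do}.
\end{enumerate}

Let $2\delta_0>0$ be the distance from $\J$ to the postsingular set. For $y\in\J$, all inverse branches of the iterates of $f$ are univalent on $B(y,2\delta_0)$ and omit $0$. By Koebe's theorems they have uniformly bounded distortion on $B(y,\delta_0)$, and $|zf'(z)|\ge\delta_0/2$ on $\J$. With (E2), this shows that $|zf'(z)/f(z)|$ is bounded away from zero on $\J$.

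Denote hyperbolic balls in $W$ by $V(y,\e)$. For $y$ in a compact subset of $\J$ and $\e$ small, $V(y,\e)\subset B(y,\delta_0)$. We only use balls this small. By (E1) and completeness of the metric, an inverse branch $\psi$ of $f^n$ maps $V(y,\e)$ into $V(\psi(y),\gamma^{-n}\e)$.

Fix $x_0\in\J$ and a small set $U\ni x_0$ as in (E4). Any pullback of $U$ that meets $U$ is contained in $U$. So the inverse branches $\phi_a$ of the first return map to $U$ map $U$ onto disjoint subsets of $U$. There are infinitely many, since by (E3) there are returning orbits that go arbitrarily far away. They form a conformal system on $\overline U$, up to rescaling. By (E1), the return times $\tau_a$ satisfy $\tau_a\le C\ell_a$.

A \emph{loop} is a pair $(n,z)$ with $z\in U$ and $f^n(z)=x_0$. Loops correspond bijectively to words through $z=\phi_w(x_0)$, so
\begin{equation}\label{loops}
\sum_{\text{loops}}|(f^n)'(z)|^{-s}<\infty\qquad\text{for }s>s_*.
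\end{equation}

\begin{lema}\label{lem:radial}
We have $\dim_H\J_r\le s_*$.
\end{lema}

\begin{proof}
Let $V=V(y,\e)$ with $y\in\J$. By (E3), choose $N$ and $y'\in V$ such that $f^N(y')=x_0$ and $f^N(U)\supset\J\cap V(y,3\e)$. Let $\psi$ be an inverse branch of $f^n$ on $V$ with $\psi(V)\cap V\ne\emptyset$. There is $z\in U$ with $f^N(z)=\psi(y')$. The loop $(n+2N,z)$ determines $\psi$, and its derivative is at most $C/|\psi'(y')|$. By \eqref{loops}, $\sum_\psi(\diam\psi(V))^s<\infty$ for $s>s_*$. So the points of $V$ that return to $V$ infinitely often form a set of dimension at most $s_*$. Each point of $\J_r$ has an iterate in one of countably many such sets, and $f$ is locally bi-Lipschitz near $\J$.
\end{proof}

The next lemma shows that branches with bounded average expansion cannot be the cause of the equality $s_\infty=s_*$.

\begin{lema}\label{lem:slow}
For each $M\geq1$ there is $s<s_*$ with $\sum_{a:\,\ell_a\le M\tau_a}r_a^s<\infty$.
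\end{lema}

\begin{proof}
Let $\ell_a\le Mn$, where $n=\tau_a$. Discarding finitely many $a$, we may assume that $n\ge4$. Consider the backward orbit $y_j=f^{n-j}(\phi_a(x_0))$. We have $y_0=x_0$, $y_n\in U$, and $y_j\notin U$ for $0<j<n$. Also
\begin{align*}
\sum_{j=1}^n\log\Big|\frac{y_jf'(y_j)}{y_{j-1}}\Big|=\ell_a+O(1)\le(M+C)n .
\end{align*}
The terms are bounded below, and by (E2) they are large when $y_{j-1}$ is large. So there is a compact set $Q\subset\J$, independent of $a$, such that $y_j\in Q$ for at least $n/2$ indices $j\in(0,n)$. We may assume that $Q\supset\J\cap\overline U$. Choose a small $\e$ with $V(x_0,2\e)\subset U$. By (E3) there is $N$ such that, for each $y\in Q$, the set $f^N(V(y,\e))$ contains the $\e$-neighbourhood of $Q$ in $\J$.

Let $E$ be any set of $e$ of these indices. We build a new backward orbit of $x_0$ by applying the same inverse branches as before, but with a \emph{detour} at each $j\in E$. On arriving in $V(y_j,\e)$, we go back $N$ steps to a point of $V(x_0,\e)$, and then $N$ more steps to a point of $V(y_j,\e)$. Between detours the new orbit stays within $\e$ of the old one. At the end we go back $N$ further steps, from $V(y_n,\e)$ into $V(x_0,\e)$. The result is a loop of length $n+2Ne+N$. By bounded distortion between detours, its derivative is at most $C^{e+1}/r_a$.

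For fixed $e$, each loop arises from at most $4^{Ne}$ pairs $(a,E)$. Indeed, at times $0<i<n+2Ne$ the new orbit can visit $V(x_0,\e)$ only during detours, because $y_j\notin V(x_0,2\e)$ for $0<j<n$. So there are at most $2Ne$ such visits, and the midpoints of the detours form a subset of them. This subset determines $E$. The loop then determines successively the inverse branches used between detours, and hence the old orbit.

It follows from \eqref{loops} that there is $c>0$ such that, for all $s\in(s_*,s_*+1)$,
\begin{align*}
\sum_ar_a^s(1+c)^{\tau_a/2}\le\sum_{(a,E)}r_a^sc^{\#E}<\infty ,
\end{align*}
where $a$ runs over the digits under consideration. For these digits $(1+c)^{\tau_a/2}\ge r_a^{-c'}$ with $c'=\log(1+c)/(2M)$. Take $s<s_*+c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
We first find an exact dimensional ergodic measure $\mu$ on $\Sigma$ of dimension $s_*$ with $\int\tau_{\omega_1}\,d\mu<\infty$. If $s_*>s_\infty$, the Gibbs measure $\mu_*$ will do, because $\tau_a\le C\ell_a$. Suppose that $s_*=s_\infty$. By Lemma \ref{lem:slow}, for each $M\in\N$ there is a finite set $F_M\subset\{a:\ell_a>M\tau_a\}$ with $\sum_{a\in F_M}r_a^{s_*-1/M}\ge M$. The subsystem with digits $\bigcup_MF_M$ has convergence exponent $s_*$, and $\ell_a/\tau_a\to\infty$ along it. Proposition \ref{prop:return} provides $\mu$.

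Now normalize the finite measure
\begin{align*}
\sum_{j\ge0}(f^j\circ\pi)\big(\mu|_{\{\tau_{\omega_1}>j\}}\big).
\end{align*}
It is a factor of the tower over $\mu$, so it is $f$-invariant and ergodic, and it is carried by $\J$. Since $f$ is locally bi-Lipschitz near $\J$, it vanishes on sets of Hausdorff dimension less than $s_*$ and is carried by a set of packing dimension $s_*$. Hence it is exact dimensional with dimension $s_*$. It is carried by $\J_r$, so Lemma \ref{lem:radial} gives $s_*=\dim_H\J_r$.
\end{proof}

\section{Final remarks}

The Volume Lemma of \cite{MU03} also applies when the partition by the first digit has finite entropy. Theorem \ref{thm:transfer} shows that this hypothesis cannot be weakened to $h_\mu<\infty$: the Gauss map has exact dimensional ergodic measures with $h_\mu=0$ and dimension $1/2$.

We have computed $\DD$ completely only for Gauss-like systems. When $b_\infty>s_\infty$, Theorem \ref{thm:bounds} gives the maximum of each dimension but not their joint range.

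\begin{que}
If $b_\infty>s_\infty$, which pairs $(\ud,\od)$ with $\od>s_\infty$ occur in $\DD$? When does one ergodic measure have both full Hausdorff and full packing dimension?
\end{que}

Mixing, and even the Bernoulli property, are isomorphism invariants, so they do not restrict the dimensions. The Gibbs property does, by \cite{Pe}.

\begin{que}
Which rates of mixing of the digit process force $\dim_H\mu=0$ when $\lambda_\mu=\infty$?
\end{que}

\begin{thebibliography}{FLWW}

\bibitem[Ba]{Ba} A. R. Barron, \emph{Logically smooth density estimation}, Ph.D. thesis, Stanford University, 1985.

\bibitem[DS]{DS} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. 210 (2017).

\bibitem[Do]{Do} N. Dobbs, \emph{Nice sets and invariant densities in complex dynamics}, Math. Proc. Cambridge Philos. Soc. 150 (2011); arXiv:0902.3140.

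\bibitem[EL]{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992).

\bibitem[Fa]{Fa} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem[FJLR]{FJLR} A.-H. Fan, T. Jordan, L. Liao and M. Rams, \emph{Multifractal analysis for expanding interval maps with infinitely many branches}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[FLWW]{FLWW} A.-H. Fan, L. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem[FH]{FH} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. 62 (2009).

\bibitem[FSU]{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine properties of measures invariant with respect to the Gauss map}, J. Anal. Math. 122 (2014).

\bibitem[HR]{HR} F. Hofbauer and P. Raith, \emph{The Hausdorff dimension of an ergodic invariant measure for a piecewise monotonic map of the interval}, Canad. Math. Bull. 35 (1992).

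\bibitem[KR]{KR} A. K\"aenm\"aki and H. Reeve, \emph{Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets}, J. Fractal Geom. 1 (2014); arXiv:1212.5820.

\bibitem[KPW]{KPW} Y. Kifer, Y. Peres and B. Weiss, \emph{A dimension gap for continued fractions with independent digits}, Israel J. Math. 124 (2001).

\bibitem[KP]{KP} J. R. Kinney and T. S. Pitcher, \emph{The dimension of some sets defined in terms of $f$-expansions}, Z. Wahrsch. Verw. Gebiete 4 (1966).

\bibitem[LM]{LM} F. Ledrappier and M. Misiurewicz, \emph{Dimension of invariant measures for maps with exponent zero}, Ergodic Theory Dynam. Systems 5 (1985).

\bibitem[MU96]{MU96} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996).

\bibitem[MU99]{MU99} R. D. Mauldin and M. Urba\'nski, \emph{Conformal iterated function systems with applications to the geometry of continued fractions}, Trans. Amer. Math. Soc. 351 (1999).

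\bibitem[MU03]{MU03} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.

\bibitem[MaU]{MaU} V. Mayer and M. Urba\'nski, \emph{Thermodynamic formalism and geometric applications for transcendental meromorphic and entire functions}, arXiv:2007.15875.

\bibitem[MZ]{MZ} V. Mayer and A. Zdunik, \emph{The failure of Ruelle's property for entire functions}, Adv. Math. (2021).

\bibitem[Pe]{Pe} F. P\'erez, \emph{Dimension of Gibbs measures with infinite entropy}, arXiv:1812.04612.

\bibitem[Re]{Re} L. Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental functions}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[RS]{RS} L. Rempe-Gillen and D. Sixsmith, \emph{Hyperbolic entire functions and the Eremenko--Lyubich class: Class $\mathcal B$ or not class $\mathcal B$?}, Math. Z. 286 (2017); arXiv:1502.00492.

\bibitem[Ro]{Ro} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967).

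\bibitem[Ta]{Ta} D. Tanny, \emph{A zero-one law for stationary sequences}, Z. Wahrsch. Verw. Gebiete 30 (1974).

\end{thebibliography}

\end{document}
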